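\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Ancient Ricci flows on bundles]{Ancient Ricci Flows on Bundles\\ by Comparison and Shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lu and Wang on type I ancient Ricci flows on
principal torus bundles over products of Fano K\"ahler-Einstein manifolds. The collapsed
solutions come from one monotone matrix. The noncollapsed solutions are found by shooting
in the length of the fibre, with no linearization and no invariant manifold theory.
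On circle bundles with at least two base factors, the argument also determines all ancient
solutions of connection type.
\end{abstract}

\maketitle

\section{\bf Introduction}

A Ricci flow $g(t)$ on a closed manifold is ancient if it is defined for all $t\le 0$.
Bundles are a rich source of such flows. I. Bakas, S. Kong, and L. Ni (\cite{BKN12})
found examples on circle bundles over a Fano KE (K\"ahler-Einstein) manifold. P. Lu and
Y. K. Wang (\cite{LW17}) extended these to the torus bundles over products of Fano KE
manifolds on which M. Wang and W. Ziller (\cite{WZ90}) had constructed Einstein metrics.

Later work has followed two lines. In the homogeneous setting, S. Sbiti (\cite{Sb20})
classified the ancient solutions on spheres, and F. Pediconi and Sbiti (\cite{PS22})
obtained collapsed solutions on a large class of torus bundles from a version of the
stable manifold theorem; see also \cite{KP26}. The second line produces noncollapsed
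solutions from unstable Einstein metrics and shrinking solitons. We refer to
K. Kr\"oncke (\cite{Kr15}) and Y. Li (\cite{Li26}) for the general theory, and to
C. Wang and Y. K. Wang (\cite{WW18}) for the instability of the metrics of \cite{WZ90}.

The purpose of this article is to prove the main theorem of \cite{LW17} by elementary
means. Let $P_Q$ be a non-degenerate principal $T^r$ bundle over a product
$M=M_1\times\cdots\times M_m$ of Fano KE manifolds $(M_i,g_i)$ with $\Rc(g_i)=p_ig_i$.
The precise definitions are in \S\ref{sec:eq}. We write $\tau=-t$ and count parameters
modulo translation in time.

\begin{maintheorem}[Lu--Wang]
$($a$)$ $P_Q$ carries a continuous family of $\kappa$-collapsed type I ancient solutions
with $m+r(r+1)/2-1$ parameters. As $\tau\to\infty$, the metrics $\tau^{-1}g(\tau)$
converge in the Gromov-Hausdorff sense to $(M,\,2\sum_i p_ig_i)$.

\noindent $($b$)$ If $r=1$ and $m\ge 2$, then $P_Q$ also carries a continuous family of
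$\kappa$-noncollapsed type I ancient solutions with $m-1$ parameters. As $\tau\to\infty$,
the metrics $\tau^{-1}g(\tau)$ converge smoothly to a multiple of the Einstein metric
of \cite{WZ90}.
\end{maintheorem}

The proof in \cite{LW17} changes both the time and the unknowns to reach a polynomial
system. Part (a) is obtained there from a sequence of differential inequalities in the new
time. Part (b) rests on a spectral analysis of the linearization at the Einstein point
and on the Hartman-Grobman theorem. Curvature is estimated component by component.

We keep the original time and invert the fibre metric. For (a), we subtract an explicit
term from this inverse and get a matrix which increases as long as it is positive
definite. For (b), the inversion reveals a comparison principle. Over a given base metric,
a fibre that is too short stays too short, and one that is too long stays too long, so
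some initial length is never either. For this length the base factors are driven to their
Einstein proportions. The same comparison shows that all shorter fibres give collapsed
ancient solutions and that no longer fibre gives an ancient solution. Thus we obtain a
global form of (b), Theorem \ref{thm:circle}. The curvature bounds follow from compactness.

Apart from the Ricci curvature formula for a connection metric, we use only the basic
existence and continuous dependence theorems for ODEs. Several of the ideas have
precedents. The reduction to an ODE system, the equation for the inverse fibre metric, and
the use of invariant regions all appear in \cite{LW17}. Lemma \ref{lem:einstein} is due to
Wang and Ziller. Lemma \ref{lem:comp} is an instance of the Kamke-M\"uller principle for
cooperative systems (see \cite{Sm95}), and the shooting argument is the simplest case of
Wa\.zewski's method (see \cite{Hr64}). The curvature bound in Lemma \ref{lem:geom} is the
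familiar mechanism of collapse along torus orbits (\cite{CG86}; compare \cite{PS22}).
All of these lemmas are proved below.

In \S\ref{sec:eq} we write down the flow equations and reduce the geometric assertions to
the growth of the metric coefficients. Part (b) is proved in \S\ref{sec:circle} and part
(a) in \S\ref{sec:torus}. These two sections are independent of each other.

\section{\bf The Ricci flow of connection-type metrics} \label{sec:eq}

For $1\le i\le m$ let $(M_i,g_i)$ be a closed KE manifold of complex dimension $n_i\ge1$
with $\Rc(g_i)=p_ig_i$ and $p_i>0$. It is scaled so that its K\"ahler form $\omega_i$
represents $2\pi$ times an indivisible integral class. Let $Q$ be an integral $r\times m$
matrix with columns $Q_i\in\Z^r$. We assume that $Q$ is \textbf{non-degenerate}, that is,
it has rank $r$ and each $Q_i\neq0$. Let $P_Q\to M$ be the principal $T^r$ bundle with an
$\R^r$-valued connection form $\sigma$ of curvature
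\[
F=d\sigma=\sum_i Q_i\,\omega_i .
\]
We omit pull-backs from the notation. A metric of \textbf{connection type} is one of the
form
\begin{equation}\label{eq:metric}
g=\sigma^TH\sigma+\sum_i b_i\,g_i ,
\end{equation}
where $H$ is a positive definite symmetric $r\times r$ matrix and
$b=(b_1,\dots,b_m)\in\R^m_{>0}$.

The fibres are flat and totally geodesic, and $F$ is parallel for the base metric
$\sum b_ig_i$. For vertical $U$, horizontal $X$, and a horizontal orthonormal frame
$\{e_k\}$, O'Neill's formulas (\cite[Proposition 9.36]{Bes87}) therefore give
$\Rc(U,X)=0$ and
\begin{align*}
\Rc(U,U)&=\tfrac14\sum_{k,l}\big(\sigma(U)^THF(e_k,e_l)\big)^2,\\
\Rc(X,X)&=\Rc_M(X,X)-\tfrac12\sum_k F(X,e_k)^THF(X,e_k).
\end{align*}
Hence, as in \cite{WZ90},
\begin{equation}\label{eq:ricci}
2\Rc(g)=\sum_i\frac{n_i}{b_i^2}\,(Q_i^TH\sigma)^2
+\sum_i\Big(2p_i-\frac{Q_i^THQ_i}{b_i}\Big)g_i .
\end{equation}
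With a prime denoting $d/d\tau$, the backwards Ricci flow $g'=2\Rc(g)$ becomes
\begin{equation}\label{eq:flow}
(H^{-1})'=-\sum_i\frac{n_i}{b_i^2}\,Q_iQ_i^T,\qquad
b_i'=2p_i-\frac{Q_i^THQ_i}{b_i}.
\end{equation}
We follow each solution from $\tau=0$ for as long as it exists with $H>0$ and $b_i>0$.
It is ancient if it exists for all $\tau\ge0$. Since $H$ is nondecreasing and
$b_i'\le2p_i$, \emph{a solution is ancient provided that, on bounded time intervals, $H$ is
bounded above and the $b_i$ are bounded away from $0$.}

An ancient solution is of \textbf{type I} if $\tau|\Rm|$ is bounded. It is
\textbf{$\kappa$-noncollapsed} if there is a $\kappa>0$ such that, for all $\tau\ge0$ and
$s>0$, every $g(\tau)$-ball of radius $s$ on which $|\Rm|\le s^{-2}$ has volume at least
$\kappa s^{\dim P_Q}$. It is \textbf{$\kappa$-collapsed} if there is no such $\kappa$.
These last two conditions are unchanged if each $g(\tau)$ is rescaled.

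\begin{lemma}\label{lem:geom}
Let $g(\tau)$ be an ancient solution of \eqref{eq:flow} with $b_i\ge c(1+\tau)$ for all $i$
and some $c>0$.

\noindent $($i$)$ If $H$ is bounded, then $g(\tau)$ is of type I and $\kappa$-collapsed, and
$\tau^{-1}g(\tau)$ converges to $(M,2\sum p_ig_i)$ in the Gromov-Hausdorff sense.

\noindent $($ii$)$ If $\tau^{-1}g(\tau)$ converges to a metric of connection type, then
$g(\tau)$ is of type I and $\kappa$-noncollapsed.
\end{lemma}

\begin{proof}
Let $\hat g=g/(1+\tau)$, with coefficients $\hat H$ and $\hat b_i$. In both cases $\hat H$ is
bounded and $\hat b$ stays in a compact subset of $\R^m_{>0}$. Cover $M$ by finitely many
closed coordinate balls. Over each of them we can write $\omega_i=d\theta_i$ and choose
fibre coordinates $x\in\R^r$ with $\sigma=dx+\sum Q_i\theta_i$. In the coordinates
$z=\hat H^{1/2}x$,
\[
\hat g=\Big|dz+\sum_i v_i\theta_i\Big|^2+\sum_i\hat b_ig_i,\qquad v_i=\hat H^{1/2}Q_i .
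\]
The right side is a Riemannian metric for \emph{all} $v_i\in\R^r$ and $\hat b_i>0$. Its
coefficients are smooth in these parameters and independent of $z$. Our parameters stay in
a compact set, so $|\Rm(\hat g)|$ is bounded uniformly in $\tau$. Thus $g(\tau)$ is of
type I.

(i) By \eqref{eq:flow}, $b_i'\to2p_i$, so $\hat b_i\to2p_i$. Also $\hat H\to0$. The
projection to $(M,\sum\hat b_ig_i)$ is then a Riemannian submersion whose fibres have
diameter tending to $0$, which gives the stated limit. Moreover $\Vol(P_Q,\hat g)\to0$ while
$|\Rm(\hat g)|\le s^{-2}$ for a fixed $s>0$. So the solution is $\kappa$-collapsed.

(ii) Now $\hat g(\tau)$, $\tau\ge0$, stays in a compact set of metrics \eqref{eq:metric}. By
the first sum in \eqref{eq:ricci}, none of these has a point where the curvature vanishes.
Hence $|\Rm(\hat g)|\ge s_0^{-2}$ everywhere for some $s_0>0$, and only radii $s\le s_0$ have
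to be tested. For these radii the volume bound holds, because the $\hat g(\tau)$ are
uniformly equivalent to one metric on the closed manifold $P_Q$.
\end{proof}

\section{\bf Ancient solutions on circle bundles} \label{sec:circle}

Throughout this section $r=1$ and $m\ge2$. Writing $H=a$ and $Q_i=q_i\ne0$, we have
\begin{equation}\label{eq:circle}
\Big(\frac1a\Big)'=-\sum_i\frac{n_iq_i^2}{b_i^2},\qquad b_i'=2p_i-\frac{q_i^2a}{b_i}.
\end{equation}

\subsection{\bf The Einstein solution and a comparison principle}

\begin{lemma}\label{lem:einstein}
There is exactly one $(\alpha,\beta)\in\R_{>0}\times\R^m_{>0}$ for which
$(a,b)=(c+\tau)(\alpha,\beta)$ solves \eqref{eq:circle}. The numbers
$\nu_i=q_i^2\alpha/\beta_i^2$ lie in $(0,1)$ and satisfy
\begin{equation}\label{eq:einstein}
\sum_i n_i\nu_i=1,\qquad (1+\nu_i)\beta_i=2p_i .
\end{equation}
\end{lemma}

\begin{proof}
Substitution turns \eqref{eq:circle} into \eqref{eq:einstein}. The first equation forces
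$\nu_i<1$, since $m\ge2$. Eliminating $\beta_i$ from the second gives
$\nu_i/(1+\nu_i)^2=q_i^2\alpha/4p_i^2$. The left side increases from $0$ to $1/4$ on $[0,1]$.
So this relation defines continuous, strictly increasing functions $\nu_i(\alpha)\in[0,1]$
for $0\le\alpha\le\min_i p_i^2/q_i^2$. On this interval $\sum n_i\nu_i(\alpha)$ goes from $0$
to a value greater than $1$, and so equals $1$ exactly once.
\end{proof}

Thus $g_E=\alpha\sigma^2+\sum\beta_ig_i$ is the only metric of connection type with
$\Rc=\frac12g$. Up to scale it is the Einstein metric of \cite{WZ90}.

\begin{lemma}\label{lem:comp}
Let $(a,b)$ and $(\tilde a,\tilde b)$ solve \eqref{eq:circle}, and suppose that at some time
$a<\tilde a$ and $b_i\ge\tilde b_i$ for all $i$. From then on, while both solutions exist,
these inequalities hold and $1/a-1/\tilde a$ is nondecreasing.
\end{lemma}

\begin{proof}
As long as $a<\tilde a$ we have
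\[
(b_i-\tilde b_i)'=q_i^2\Big(\frac{\tilde a}{\tilde b_i}-\frac a{b_i}\Big)
\ge\frac{q_i^2a}{b_i\tilde b_i}\,(b_i-\tilde b_i).
\]
Hence $b_i\ge\tilde b_i$, and then $(1/a-1/\tilde a)'\ge0$ by \eqref{eq:circle}. So there is
no first time at which $a=\tilde a$.
\end{proof}

We now measure the metric against $g_E$ by setting $A=a/\alpha$, $B_i=b_i/\beta_i$, and
$y_i=A/B_i$. By \eqref{eq:einstein}, the system \eqref{eq:circle} reads
\begin{equation}\label{eq:AB}
A'=\sum_i n_i\nu_iy_i^2,\qquad B_i'=1+\nu_i-\nu_iy_i ,
\end{equation}
and the Einstein solutions are $A=B_i=c+\tau$. Put $\delta=\frac12\min_i(1-\nu_i)>0$.
Call a metric
\begin{itemize}
\item \textbf{thin} if $y_i<1$ for all $i$;
\item \textbf{thick} if $y_i>1$ for all $i$, or if $\nu_iy_i>1-\delta$ for some $i$.
\end{itemize}
Both conditions are open. They exclude each other because $1-\delta>\nu_i$.

\begin{lemma}\label{lem:persist}
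A solution that is thin at some time is thin at all later times. The same holds for thick.
\end{lemma}

\begin{proof}
If $A<\min B_i$ at some time, compare with the Einstein solution which equals $\min B_i$ at
that time. Lemma \ref{lem:comp} gives $A<c+\tau\le B_i$ afterwards. In the same way
$A>\max B_i$ leads to $A>c+\tau\ge B_i$. Finally, by \eqref{eq:AB} and $n_i\ge1$,
\[
A(\log y_i)'=A'-y_iB_i'\ge y_i(2\nu_iy_i-1-\nu_i).
\]
As $1-\delta\ge(1+\nu_i)/2$, the function $y_i$ increases whenever $\nu_iy_i>1-\delta$.
\end{proof}

\subsection{\bf Existence and classification of ancient solutions}

\begin{theorem}\label{thm:circle}
There is a continuous function $a_*:\R^m_{>0}\to\R_{>0}$ such that the following holds for
every solution of \eqref{eq:circle}.

\noindent $($i$)$ If $a(0)=a_*(b(0))$, the solution is ancient, of type I, and
$\kappa$-noncollapsed. Each $b_i$ is strictly increasing, and $\tau^{-1}g(\tau)\to g_E$
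smoothly.

\noindent $($ii$)$ If $a(0)<a_*(b(0))$, the solution is ancient and has the properties in
Lemma \ref{lem:geom}$($i$)$.

\noindent $($iii$)$ If $a(0)>a_*(b(0))$, the solution is not ancient.
\end{theorem}

\begin{proof}
\emph{Step 1: shooting.} Call a solution \textbf{critical} if it is never thin and never
thick. Fix $b(0)$. The values $a(0)>0$ for which the solution becomes thin form an open
set, by continuous dependence, and so do those for which it becomes thick. The first set
contains all small values and the second all large ones. They are disjoint by Lemma
\ref{lem:persist}. Since $(0,\infty)$ is connected, some $a(0)$ gives a critical solution.

\smallskip
\emph{Step 2: a critical solution has the properties in $($i$)$.} Being critical means that
at all times
\begin{equation}\label{eq:critical}
\min_i B_i\le A\le\max_i B_i,\qquad 1-\nu_iy_i\ge\delta\quad\text{for all }i .
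\end{equation}
By \eqref{eq:AB}, $\delta\le B_i'\le2$. So the solution is ancient, and $A$ and the $B_i$ lie
between two positive multiples of $1+\tau$. Again by \eqref{eq:AB},
\[
A(\log B_i)'=y_iB_i'=1+(y_i-1)(1-\nu_iy_i).
\]
Consider the locally Lipschitz function $\rho=\max_{j,k}B_k/B_j\ge1$. At a time where it is
differentiable, choose $j,k$ attaining the maximum. Then $\rho'=(B_k/B_j)'$ and
$\rho=y_j/y_k$, while $y_k\le1\le y_j$ by \eqref{eq:critical}. Hence
\begin{align*}
A\rho'&=\rho\,\big[(y_k-1)(1-\nu_ky_k)-(y_j-1)(1-\nu_jy_j)\big]\\
&\le-\delta\rho\,(y_j-y_k)=-\delta y_j(\rho-1)\le-\delta(\rho-1).
\end{align*}
Since $\int_0^\infty d\tau/A=\infty$, it follows that $\rho\to1$. By \eqref{eq:critical},
$y_i\to1$ for every $i$. Then $A'\to1$ and $B_i'\to1$ by \eqref{eq:AB} and
\eqref{eq:einstein}. Thus $\tau^{-1}(a,b)\to(\alpha,\beta)$, and Lemma \ref{lem:geom}(ii)
applies.

\smallskip
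\emph{Step 3: the other solutions.} Let $(\tilde a,\tilde b)$ be critical, and let $(a,b)$ be
a solution with $b(0)=\tilde b(0)$. If $a(0)<\tilde a(0)$, then Lemma \ref{lem:comp} gives
$b_i\ge\tilde b_i$ and $1/a\ge1/a(0)-1/\tilde a(0)>0$. So $(a,b)$ is ancient and Lemma
\ref{lem:geom}(i) applies. If $a(0)>\tilde a(0)$ and $(a,b)$ were ancient, then Lemma
\ref{lem:comp} would give $1/\tilde a\ge1/\tilde a(0)-1/a(0)>0$ for all $\tau$. This
contradicts $\tilde a\to\infty$.

In particular each $b(0)$ has exactly one critical value of $a(0)$. We call it $a_*(b(0))$,
and (i)--(iii) are proved. The graph of $a_*$ is closed in $\R^{1+m}_{>0}$, since becoming
thin or thick is an open condition on the initial data. Also
$\min_i b_i/\beta_i\le a_*(b)/\alpha\le\max_i b_i/\beta_i$ by \eqref{eq:critical}. Hence $a_*$
is continuous.
\end{proof}

\begin{proof}[Proof of part $($b$)$ of the Main Theorem]
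Take the solutions of Theorem \ref{thm:circle}(i) with $b_1(0)=1$. They are parametrized
continuously by $(b_2(0),\dots,b_m(0))\in\R^{m-1}_{>0}$. No two are time translates of each
other, because $b_1$ is strictly increasing. (Exactly one of them, with $b(0)=\beta/\beta_1$,
is a shrinking Einstein metric.)
\end{proof}

\section{\bf Ancient solutions on torus bundles of any rank} \label{sec:torus}

Now let $r\ge1$ be arbitrary. To a metric \eqref{eq:metric} we attach the symmetric matrix
\[
N=H^{-1}-\sum_i\frac{n_i}{p_ib_i}\,Q_iQ_i^T .
\]

\begin{theorem}\label{thm:torus}
A solution of \eqref{eq:flow} with $N(0)>0$ is ancient and satisfies $H\le N(0)^{-1}$ and
$b_i'>p_i$ for all $\tau\ge0$. Consequently it has the properties in Lemma
\ref{lem:geom}$($i$)$.
\end{theorem}

\begin{proof}
Put $w_i=Q_i^THQ_i>0$. As long as $N>0$ we have
\[
0<(HQ_i)^TN(HQ_i)\le w_i-\frac{n_i}{p_ib_i}\,w_i^2 .
\]
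Hence $w_i<p_ib_i$, that is, $b_i'>p_i$. By \eqref{eq:flow} we then get
\[
N'=\sum_i\frac{n_i\,(b_i'-p_i)}{p_ib_i^2}\,Q_iQ_i^T\ge0 .
\]
So $N\ge N(0)>0$ for as long as the solution exists. Therefore $H^{-1}\ge N(0)$ and
$b_i\ge b_i(0)+p_i\tau$. The solution is thus ancient, and Lemma \ref{lem:geom}(i) applies.
\end{proof}

\begin{proof}[Proof of part $($a$)$ of the Main Theorem]
For any $b$, the condition $N>0$ holds when $H$ is small. So the initial data with $N>0$ and
$b_1=1$ form a nonempty open subset of an affine space of dimension $m+r(r+1)/2-1$. Theorem
\ref{thm:torus} applies to each of them. No two of the resulting solutions are time
translates of each other, because $b_1$ is strictly increasing.
\end{proof}

\begin{remark}
Every ancient solution with $H$ bounded and all $b_i\to\infty$ satisfies $N>0$ for large
$\tau$. Hence Theorems \ref{thm:circle}(i) and \ref{thm:torus} account, up to translation in
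time, for all solutions in the two families of \cite{LW17}. They also give the positivity of
the Ricci curvature observed there: in both theorems $b_i'>0$, and $H'>0$ because $Q$ has
rank $r$.
\end{remark}

\end{document}
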